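# Optimal Estimation of the Law of a Structured Random Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The covariance operator of a Gaussian field with decaying correlations can be estimated from a number of samples $N$ that is logarithmic in its effective dimension $r$. We show that the same number of samples determines the law of a non-Gaussian field, uniformly over all linear measurements. No parametric, Markov, smoothness or stationarity assumption is needed. Suppose that dependence decays like $m^{-\alpha}$ at $m$ correlation lengths in physical dimension $d$, and that $\log r\le N\le r$. The minimax total variation error for the law of a noisy measurement, maximized over all directions, then has order $N^{-\alpha/(2\alpha+d)}+\sqrt{\log r/N}$. This is exactly the rate for the covariance alone. One estimator attains the optimal rate for every decay profile, and also recovers cumulant tensors and posterior means and covariances at that rate. For fields with an unknown dependency graph of bounded degree on $p$ cells, the optimal rate is $\sqrt{\log p/N}$. The main tool is a nonlinear form of tapering.

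## 1 Introduction

Structure allows a small ensemble to determine a large covariance. Al-Ghattas, Chen, Sanz-Alonso and Waniorek [1] found the minimax rates for banded and sparse covariance operators of Gaussian fields. Their motivation was to learn priors for inverse problems and data assimilation. A covariance specifies a prior only in the Gaussian case, however, and non-Gaussian data are the first open direction listed in [1]. For such data one needs the law of the field, and this paper asks whether the same small ensemble determines it.

The operator norm error of a covariance estimate is the largest error in the *variance* of a measurement $\langle v,u\rangle$ with $\|v\|\le1$. We replace the variance by the *distribution*. The difficulty lies in the uniformity over $v$. A direction can combine a few large local components with a part spread over the whole domain. The resulting measurement is neither local nor approximately Gaussian.

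We prove that this larger problem has the same minimax rate as covariance estimation, with no logarithmic loss.

### 1.1 Related work

#### 1.1.1 Structured covariance estimation

The sample covariance of a Gaussian field needs a sample size of the order of its effective dimension $r$ [2]. Banding [3] and tapering [4] make the dependence on dimension logarithmic. Adaptation to the decay was achieved in [5], and the optimal rate under unordered sparsity was found in [6]. The paper [1], our starting point, gives dimension-free rates for operators in any physical dimension.

#### 1.1.2 Higher cumulants and sliced distances

The closest non-Gaussian work is that of Tang, Zhang, Han and Wu [7]. They estimate a bandable cumulant tensor of a given order, for ordered data, by tapering. Estimating a law requires control of all orders together, and of frequencies at which the cumulant series diverges.

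Uniform estimation of one-dimensional marginals by the empirical measure is studied through the max-sliced Wasserstein distance [8, 9, 10]. The empirical measure cannot succeed when $N\ll r$, since its mean is already wrong by about $\sqrt{r/N}$.

#### 1.1.3 Non-Gaussian localization

Local particle filters [11], Stein's method for marginals [12] and localized diffusion models [13] have dimension-independent guarantees for marginals on a few sites. Our guarantees hold simultaneously for all linear measurements, including those that involve the entire domain.

#### 1.1.4 Techniques

Our local estimates adapt the PAC-Bayesian method of Catoni and Giulini [14], and our choice of scale is in the spirit of Lepski's method. Our distance is a variant of the Fourier metric of [15]. Separating blocks by corridors goes back to Bernstein. The passage from decay between pairs of sets to a block approximation has a linear counterpart in [16]. Appendix B uses polymer expansions [17], with the inductive nonvanishing argument of Dobrushin [18].

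### 1.2 Main contributions and outline

- Section 2 treats fields whose dependence decays with distance. Theorem 2.3 is an oracle inequality and Theorem 2.6 gives the minimax rate. The upper bounds rest on a local-to-global inequality, Theorem 2.5.
- Section 3 gives the minimax rate when the dependency graph is sparse and unknown.
- Section 4 lists open questions. The appendices contain the proofs of the upper bounds.

### 1.3 Notation

Let $D=[0,1]^d$. We observe $N$ independent copies of a real random element $u$ of $L^2(D)$ with law $P$. For complex $z\in L^2(D)$, put
$$\langle z,u\rangle=\int_D zu,\qquad M_P(z)=\mathbb E\,e^{\langle z,u\rangle},\qquad S_a=\{z:\|\operatorname{Re}z\|\le a\}.$$
Two functions are *$\ell$-separated* if they vanish outside sets whose sup-norm distance is at least $\ell$. Cubes are axis-parallel, and $\mathbb N=\{1,2,\dots\}$. Constants $C,c$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d$. In Section 3 and Appendix B they may also depend on the degree $\Delta$.

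## 2 Estimating the law of a banded field

### 2.1 Upper bound

**Assumption 2.1.** Let $r\ge2$. The field $u$ is centered, and

1. $\mathbb E\,e^{\langle w,u\rangle}\le2$ for every real $w$ with $\|w\|\le4$;
2. $\mathbb E\,u(x)^8\le r^4$ for almost every $x\in D$.

We write $\mathcal M(r)$ for the set of such laws.

The constants fix the units. A Gaussian or log-concave field with covariance $\mathcal C$ and kernel $k$ satisfies the assumption after division by a constant multiple of $\|\mathcal C\|^{1/2}$, with $r=2\vee\sup_xk(x,x)/\|\mathcal C\|$. In the setting of [1], this $r$ is comparable to the effective dimension, and $r^{-1/d}$ is the correlation length.

**Definition 2.2.** For $m\in\mathbb N$, the *dependence coefficient* of $P$ is
$$\nu_P(m)=\sup\frac{|M_P(z+z')-M_P(z)M_P(z')|}{(1+\|z+z'\|)^2},$$
where the supremum is over $mr^{-1/d}$-separated $z,z'$ with $z+z'\in S_1$. The *distance* between two laws is
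$$\operatorname{dist}(P,Q)=\sup_{z\in S_{1/2}}\frac{|M_P(z)-M_Q(z)|}{(1+\|z\|)^{d+3}}.$$

The coefficient $\nu_P(m)$ is nonincreasing and vanishes for $m\ge r^{1/d}$. Section 2.3 bounds it by kernel tails and mixing coefficients. The set $S_{1/2}$ contains every purely imaginary $z$, so the distance involves the entire characteristic functional.

**Theorem 2.3.** There is an estimator $\widehat P\in\mathcal M(r)$, depending only on the data and $r$, with the following property. For every $P\in\mathcal M(r)$ and $t\in\mathbb N$, with probability at least $1-e^{-t}$,
$$\operatorname{dist}(\widehat P,P)\le C\min_{m\in\mathbb N}\left\{\nu_P(m)+\sqrt{\frac{m^d+\log r+t}{N}}\right\}.$$

The next proposition is deterministic. Its conclusions therefore hold for $Q=\widehat P$ on a single event, simultaneously for all $v$, $A$ and $y$.

**Proposition 2.4.** Let $P,Q\in\mathcal M(r)$, $u\sim P$, $u'\sim Q$ and $\epsilon=\operatorname{dist}(P,Q)$. Let $A:L^2(D)\to\mathbb R^k$ be bounded and linear, and let $\xi\sim\mathcal N(0,I_k)$ be independent noise.

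(a) For real $v$ with $\|v\|\le1$, the $q$th cumulants of $\langle v,u\rangle$ and $\langle v,u'\rangle$ differ by at most $C2^qq!\,\epsilon$. In particular, the covariances differ by at most $C\epsilon$ in operator norm.

(b) $\operatorname{TV}(Au+\xi,\,Au'+\xi)\le C_k(1+\|A\|)^{d+3+k}\epsilon$.

(c) $\sup_{\|v\|\le1}W_1(\langle v,u\rangle,\langle v,u'\rangle)\le C\epsilon^{1/(d+5)}$.

(d) Consider the posteriors given the observation $Au+\xi=y$ under the priors $P$ and $Q$. Their means in $L^2(D)$, and their covariances in operator norm, differ by at most $Ce^{2(|y|^2+\|A\|_{\rm HS}^2)}\epsilon$.

The main step toward Theorem 2.3 is to show that marginals on small cubes determine the law stably. For $B\subset\mathbb R^d$, put
$$\|F\|_B=\sup\left\{\frac{|F(z)|}{(1+\|z\|)^2}:z\in S_1,\ z=z\mathbf 1_B\right\}.$$

**Theorem 2.5 (Local-to-global inequality).** Let $P,Q\in\mathcal M(r)$, $m\in\mathbb N$ and $\ell=mr^{-1/d}$. Suppose that $\nu_P(m)\vee\nu_Q(m)\le\eta$, and that
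$$\|M_P-M_Q\|_B\le\eta L^{d/2}$$
for every $L\ge1$ and every cube $B$ of side $L\ell$. Then $\operatorname{dist}(P,Q)\le C\eta$.

We outline the argument here; the proofs are in Appendix A. If $z$ vanishes on a grid of corridors of width $\ell$, then $M_P(z)$ is close to a product over the remaining blocks. Lemma A.2 shows that the error does not grow with the number of blocks.

Simply erasing a general $z$ on such a grid would create a bias too large for the optimal rate. Lemma A.3 instead writes $M_P(z)$ *exactly* as a complex mixture of values at functions that vanish on grids. Coarse grids have geometrically small weight, which pays for their larger blocks. This formula plays the role of the representation of the taper as a signed mixture of boxes in [1, 4].

### 2.2 Lower bound

Let $\{\nu_m\}$ be nonnegative and nonincreasing, with $\nu_1=1$. Define
$$\mathcal P(r,\{\nu_m\})=\{P\in\mathcal M(r):\nu_P(m)\le\nu_m\ \text{for all }m\},\qquad \varepsilon_*=\sup_{m\in\mathbb N}\Big\{\nu_m\wedge\sqrt{m^d/N}\Big\}.$$
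We prove the lower bound for the loss
$$\operatorname{TV}_*(P,Q)=\sup_{\|v\|\le1}\operatorname{TV}\big(\langle v,u\rangle+\xi,\ \langle v,u'\rangle+\xi\big),\qquad\xi\sim\mathcal N(0,1).$$
By Proposition 2.4(b), this loss is at most $C\operatorname{dist}(P,Q)$.

**Theorem 2.6.** For all $N\ge1$ and $r\ge2$,
$$\inf_{\widehat P}\ \sup_{P\in\mathcal P(r,\{\nu_m\})}\mathbb E\operatorname{TV}_*(\widehat P,P)\asymp\min\left\{\varepsilon_*+\sqrt{\frac{\log r}N},\ \sqrt{\frac rN},\ 1\right\}.$$
The same holds for the loss $\operatorname{dist}$. The estimator of Theorem 2.3 attains this rate for every $\{\nu_m\}$. The lower bound holds even if the covariance operator is known.

For $N>\log r$, this is the rate found in [1] for Gaussian covariance estimation. If $\nu_m=m^{-\alpha}$, then $\varepsilon_*\asymp N^{-\alpha/(2\alpha+d)}$.

*Proof.* **Upper bound.** Let $m_*$ be the least $m$ with $\nu_m\le\sqrt{m^d/N}$. If $m_*\ge2$, then $\varepsilon_*\ge\sqrt{(m_*-1)^d/N}$. If $m_*=1$, then $N=1=\varepsilon_*$. In both cases $\sqrt{m_*^d/N}\lesssim\varepsilon_*$. Apply Theorem 2.3 with $m=m_*$ and with $m=\lceil r^{1/d}\rceil$, sum the tails over $t$, and note that $\operatorname{dist}\le4$ on $\mathcal M(r)$.

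**A family with a common covariance.** Put $n=\lceil r^{1/d}\rceil$ and $p=n^d\in[r,2^dr]$. Partition $D$ into cubes $I_1,\dots,I_p$ of side $1/n$, and set $e_j=\sqrt p\,\mathbf 1_{I_j}$. Define
$$h(s)=\tfrac14\big(\sin s-\tfrac12e^{3/2}\sin2s\big),\qquad \tilde h(s)=\mathbb E\,h(\xi+s)=\tfrac14e^{-1/2}\sin s\,(1-\cos s).$$
Then $|h|\le1$ on $\mathbb R$. Let $0\le\theta\le1/10$ and $c_0=2^{-d-3}$. For $w\in\mathbb R^p$ equal to zero or a unit vector, let $P_w$ be the law of $c_0\sum_jX_je_j$, where $X$ has density $1+\theta h(w\cdot x)$ with respect to $\mathcal N(0,I_p)$. Then
$$M_{P_w}(z)=e^{y\cdot y/2}\big(1+\theta\tilde h(w\cdot y)\big),\qquad y_j=c_0\langle z,e_j\rangle.\tag{2.1}$$
Since $\tilde h(s)=O(s^3)$ at zero, all $P_w$ are centered probability laws with the same covariance.

For real $z$, the inequality $|\tilde h(s)|\le s^2/8$ gives $M_{P_w}(z)\le e^{\|z\|^2/32}$. Also $\mathbb E\,u(x)^8\le210c_0^8p^4\le r^4$. Hence $P_w\in\mathcal M(r)$.

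The cells are independent under $P_0$, and $|M_{P_w}-M_{P_0}|\le2\theta$ on $S_1$. Thus $\nu_{P_w}(1)\le10\theta$. If $w$ is supported in a cube of $m^d$ cells, then $\nu_{P_w}(m)=0$. Such a $P_w$ therefore belongs to the class whenever $10\theta\le\nu_m$.

**Testing.** Let $\mathcal W$ be a set of at least two unit vectors with pairwise inner products at most $1/2$, each supported in some cube of $m^d$ cells. Take distinct $w\in\mathcal W$ and $w'\in\mathcal W\cup\{0\}$, and put $v=\sum_jw_je_j$. The function $s\mapsto\sinh s\,(\cosh s-1)$ is strictly increasing, so (2.1) gives
$$\operatorname{TV}_*(P_w,P_{w'})\ge\tfrac12e^{-1/2}\,|M_{P_w}(iv)-M_{P_{w'}}(iv)|\ge c\theta.$$
Moreover, $\operatorname{KL}(P_w^{\otimes N}\|P_0^{\otimes N})\le N\theta^2$. Choose
$$\theta=\tfrac1{10}\Big(\nu_m\wedge\sqrt{\log|\mathcal W|/N}\Big).$$
By Fano's inequality, every test among $\mathcal W\cup\{0\}$ has average error at least $1-\frac1{100}-\frac{\log2}{\log3}>\frac14$. The minimax risk is therefore at least $c\theta$, for either loss.

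Taking $m=1$ and the coordinate vectors gives the lower bound $c(1\wedge\sqrt{\log r/N})$. For $m\le n$, a maximal admissible set in the unit sphere of $\mathbb R^{m^d}$ has at least $2\vee e^{m^d/8}$ elements, by the standard bound on spherical caps. This gives the lower bound
$$c\max_{m\le n}\big(\nu_m\wedge\sqrt{m^d/N}\big)\ge c\big(\varepsilon_*\wedge\sqrt{r/N}\big).$$
The two bounds together prove the theorem. ∎

### 2.3 Kernel decay, mixing, and association

For a kernel $k$, write
$$\tau_k(m)=\sup_x\int_{\|x-y\|_\infty\ge mr^{-1/d}}|k(x,y)|\,dy.$$
Bandedness in [1] is a bound on this tail.

**Example 2.7 (Transformed Gaussian fields).** Let $g$ be a centered Gaussian field with kernel $k$, covariance norm at most $1/16$, and $k(x,x)\le r/16$. Let $u(x)=F_x(g(x))$ be centered, where each $F_x$ is $1$-Lipschitz. Gaussian concentration gives Assumption 2.1. For $z,z'$ as in Definition 2.2, the Gaussian interpolation formula for covariances, Cauchy–Schwarz and Schur's test give
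$$|M_P(z+z')-M_P(z)M_P(z')|\le2\iint|z(x)|\,|z'(y)|\,|k(x,y)|\,dx\,dy\le2\tau_k(m)\|z\|\|z'\|.$$
So $\nu_P(m)\le2\tau_k(m)$. With $F_x$ the identity, this covers the banded class of [1] after rescaling.

**Example 2.8 (Mixing fields).** Let $\rho^*(\ell)$ be the maximal correlation between the restrictions of $u$ to two sets at distance at least $\ell$. For $P\in\mathcal M(r)$, the exponentials in Definition 2.2 have second moments at most $2$. Hence $\nu_P(m)\le C\rho^*(mr^{-1/d})$.

**Example 2.9 (Associated fields).** Suppose that $P\in\mathcal M(r)$ has kernel $k$, and that $u$ is constant on the cells of a finite partition, with positively associated values. The covariance inequality for Lipschitz functions of associated variables [19] bounds the numerator in Definition 2.2 by $C\tau_k(m)\|z\|\|z'\|$ for imaginary $z,z'$.

For general $z+z'=w+iv$, replace $w$ by $sw$, divide by $(1+\|v\|+s)^2$, and apply the three-lines theorem on $0\le\operatorname{Re}s\le2$. This gives $\nu_P(m)\le C\sqrt{\tau_k(m)}$. Exponential decay of the covariance alone thus yields the rate $\sqrt{(\log^dN+\log r)/N}$ for the law.

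## 3 Estimating the law of a sparse field

### 3.1 Upper bound

We now drop the link between dependence and distance. Fix a partition of $D$ into $p\ge2$ cells $I_j$ of equal volume. A graph on the cells is a *dependency graph* for $u$ if the restrictions of $u$ to two disjoint sets of cells are independent whenever no edge joins the sets.

**Assumption 3.1.** The law $P$ belongs to $\mathcal M(p)$, satisfies $M_P(w)\le e^{\|w\|^2/32}$ for all real $w$, and has some dependency graph of maximum degree at most $\Delta$, where $\Delta\ge1$. We write $\mathcal G(p,\Delta)$ for the set of such laws.

The graph is unknown. It can be invisible to the covariance, because pairwise independent cells may be jointly dependent. Our estimator does not try to recover it.

**Theorem 3.2.** There is an estimator $\widehat P\in\mathcal G(p,\Delta)$ such that, for every $P\in\mathcal G(p,\Delta)$ and $t\in\mathbb N$, with probability at least $1-e^{-t}$,
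$$|M_{\widehat P}(z)-M_P(z)|\le Ce^{C\|z\|}\sqrt{\frac{\log p+t}N}\qquad\text{for all }z\in S_{1/2}.$$
On the same event, $\operatorname{TV}_*(\widehat P,P)\le C\sqrt{(\log p+t)/N}$.

The proof is in Appendix B. A general graph has no grid of corridors. We replace the grid by one shell around the cells where $z$ is large, and expand in the remaining cells.

### 3.2 Lower bound

**Theorem 3.3.** For all $N\ge1$ and $p\ge2$,
$$\inf_{\widehat P}\ \sup_{P\in\mathcal G(p,\Delta)}\mathbb E\operatorname{TV}_*(\widehat P,P)\asymp1\wedge\sqrt{\frac{\log p}N}.$$

*Proof.* The upper bound follows from Theorem 3.2. For the lower bound, construct the laws $P_w$ of Theorem 2.6 on the given partition, with $w$ zero or a coordinate vector. Their cells are independent, so they belong to $\mathcal G(p,\Delta)$. The testing argument applies unchanged. ∎

## 4 Conclusions

Under decay of dependence, the laws of all noisy linear measurements of a field can be estimated at the rate previously known for their variances. Several questions remain.

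1. Our estimators are defined by minimization over laws, and we do not claim that they can be computed efficiently. Is there an optimal estimator that can be sampled in polynomial time?
2. Proposition 2.4(c) gives consistency for noiseless measurements from logarithmically many samples, but we do not claim that its exponent is sharp. What is the exact max-sliced Wasserstein rate?
3. Theorem 3.3 is sharp in $N$ and $p$ for fixed $\Delta$. What is the optimal dependence on $\Delta$?
4. Can finitely many moments replace the exponential moment in Assumption 2.1?

## A Proofs of results in Section 2

We use three elementary facts. Let $P\in\mathcal M(r)$ and $M=M_P$. On every finite-dimensional complex subspace, $M$ is holomorphic and bounded by $2$ where $\|\operatorname{Re}z\|<4$.

First, $M-1$ vanishes to second order at zero. By the Schwarz lemma,
$$|M(z)-1|\le\tfrac3{16}\|z\|^2,\qquad|\log M(z)|\le\tfrac14\|z\|^2\qquad(\|z\|\le1).\tag{A.1}$$
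In particular, the covariance has norm at most $1$.

Second,
$$|M(z)|\le M(\operatorname{Re}z)\le e^{\|\operatorname{Re}z\|^2/4}\qquad(z\in S_1).\tag{A.2}$$
Consequently, a product of such functionals at disjointly supported pieces of one $z\in S_1$ has modulus at most $2$. This remains true when the factors come from different laws.

Third, let $f$ be holomorphic near the disc $|t|\le R$, where $R>1$. Cauchy's formula gives
$$f(0)-f(1)=\int f\,d\sigma_R,\qquad d\sigma_R=\frac{-dt}{2\pi i\,t(t-1)}\ \text{ on }|t|=R,\qquad\|\sigma_R\|\le\frac1{R-1},\tag{A.3}$$
where $\|\sigma_R\|$ is the total variation norm.

### A.1 Local estimation

**Lemma A.1.** Let $\tau>0$ and $t\ge1$. There is an estimator $\widehat M$, continuous in $z$, with the following property. Suppose the data are $N$ independent copies of a real $X\in L^2(D)$ with $\mathbb E\|X\|^8\le\tau^4$, and put $M(z)=\mathbb E\,e^{\langle z,X\rangle}$. With probability at least $1-e^{-t}$, for all $z$ with $M(4\operatorname{Re}z)<\infty$,
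$$|\widehat M(z)-M(z)|\le C\big(1+\|z\|^2+M(4\operatorname{Re}z)^{1/2}\big)\sqrt{\frac{\tau+t}N}.$$

*Proof.* Let $\beta_l=4^l\tau$. Define $E_0=\{\|x\|^2\le\beta_0\}$ and $E_l=\{\beta_{l-1}<\|x\|^2\le\beta_l\}$ for $l\ge1$. By Markov's inequality, $\mathbb P(X\in E_l)\le256^{1-l}$.

Fix $l$ and a real orthonormal basis $(e_k)$. Let $\pi_z$ be the law of a complex Gaussian sequence $\zeta$ with means $\langle z,e_k\rangle$, whose real and imaginary parts are all independent with variance $1/\beta_l$. Then $\operatorname{KL}(\pi_z\|\pi_0)=\beta_l\|z\|^2/2$.

Put $\zeta(x)=\sum_k\zeta_k\langle e_k,x\rangle$, with the value zero if the series diverges. Under $\pi_z$, the variable $\zeta(x)-\langle z,x\rangle$ is a circular Gaussian, so
$$\int e^{\zeta(x)}d\pi_z=e^{\langle z,x\rangle},\qquad\int|e^{\zeta(x)}|^2d\pi_z=e^{2\operatorname{Re}\langle z,x\rangle+2\|x\|^2/\beta_l}.$$
The first identity says that complex smoothing creates no bias.

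Let $Y(\zeta,x)$ be the real or imaginary part of $e^{\zeta(x)}\mathbf 1_{E_l}(x)$. The second identity and Cauchy–Schwarz give
$$\int\mathbb E\,Y^2\,d\pi_z\le C\,16^{-l}M(4\operatorname{Re}z)^{1/2}.$$
The odd function $\psi(y)=\operatorname{sign}(y)\log(1+|y|+y^2/2)$ satisfies $e^{\psi(y)}\le1+y+y^2/2$. For $\lambda>0$ and either sign, set
$$H(\zeta)=\pm\sum_{n=1}^N\big[\psi(\lambda Y(\zeta,X_n))-\lambda\,\mathbb E\,Y(\zeta,X)\big]-\tfrac12N\lambda^2\,\mathbb E\,Y(\zeta,X)^2,$$
with $H=-\infty$ if the last expectation is infinite. Then $\mathbb E\,e^{H(\zeta)}\le1$. By Markov's inequality, $\log\int e^Hd\pi_0\le t+l+3$ outside an event of probability $e^{-t-l-3}$.

The Donsker–Varadhan inequality $\int H\,d\pi_z\le\operatorname{KL}(\pi_z\|\pi_0)+\log\int e^Hd\pi_0$, applied with both signs, now yields for all $z$ simultaneously
$$\left|\frac1{N\lambda}\sum_n\int\psi(\lambda Y(\zeta,X_n))\,d\pi_z-\int\mathbb E\,Y\,d\pi_z\right|\le C\lambda16^{-l}M(4\operatorname{Re}z)^{1/2}+\frac{4^l\tau\|z\|^2+t+l+3}{N\lambda}.$$
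With $\lambda=8^l\sqrt{(\tau+t)/N}$, the right side is at most $2^{-l}$ times a bound of the claimed form.

Define $\widehat M$ by combining the estimates of the real and imaginary parts and summing over $l$. At most $N$ levels contribute. The total failure probability is at most $4\sum_{l\ge0}e^{-t-l-3}\le e^{-t}$. ∎

### A.2 The local-to-global inequality

**Lemma A.2 (Factorization over many blocks).** Let $P\in\mathcal M(r)$. Let $z=\sum_bz_b\in S_1$ be a finite sum of pairwise $mr^{-1/d}$-separated functions. Then
$$\Big|M_P(z)-\prod_bM_P(z_b)\Big|\le C\nu_P(m)(1+\|z\|)^4.$$

*Proof.* Write $\nu=\nu_P(m)$ and $z_A=\sum_{b\in A}z_b$.

*Step 1: $\|z\|\le1/2$.* Let $\Lambda=\log M_P=\sum_{q\ge2}\Lambda_q$ be the expansion into homogeneous polynomials on the unit ball. For $|a|,|b|\le1/4$ we have $|a-b|\le2|e^a-e^b|$. So for disjoint $A,A'$ and complex $|s|\le2$, (A.1) and Definition 2.2 give
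$$|\Lambda(sz_{A\cup A'})-\Lambda(sz_A)-\Lambda(sz_{A'})|\le8\nu.$$
By Cauchy's estimate,
$$|\Lambda_q(z_{A\cup A'})-\Lambda_q(z_A)-\Lambda_q(z_{A'})|\le8\nu\,2^{-q}.\tag{A.4}$$

Let $A_t$ contain each index independently with probability $t$, and put $g(t)=\mathbb E\,\Lambda_q(z_{A_t})$. A monomial in the inclusion indicators that involves exactly $k$ distinct indices has expectation $t^k$. Hence $g$ is a polynomial of degree at most $q$, with
$$g(0)=0,\qquad g'(0)=\sum_b\Lambda_q(z_b),\qquad g(1)=\Lambda_q(z).$$
Split $A_t$ into two sets by fair coin tosses and average (A.4). This shows that $h(t)=g(t)-2g(t/2)$ is bounded by $8\nu2^{-q}$ on $[0,1]$.

We have $h(0)=h'(0)=0$. Markov's polynomial inequality $\|h'\|_\infty\le2q^2\|h\|_\infty$ on $[0,1]$, used twice, therefore gives $|h(t)|\le16\nu q^42^{-q}t^2$. By telescoping,
$$|g(1)-g'(0)|=\Big|\sum_{j\ge0}2^jh(2^{-j})\Big|\le32\nu q^42^{-q}.$$
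Summing over $q$ gives $|\Lambda(z)-\sum_b\Lambda(z_b)|\le C\nu$. Exponentiation proves the claim.

*Step 2: general $z$.* Put each piece with $\|z_b\|^2>1/8$ in a group of its own. Group the others greedily, closing a group once its squared norm exceeds $1/8$. This produces $n\le8\|z\|^2+1$ groups, each of which is a single piece or has norm at most $1/2$.

Split off the groups one at a time. By Definition 2.2 and (A.2), the total error is at most $2n\nu(1+\|z\|)^2$. Then factor each group by Step 1, at a further total cost of $Cn\nu$. ∎

**Lemma A.3 (Nonlinear tapering).** Let $\ell>0$ and $z\in S_{1/2}$. There are finitely many complex measures $\mu_{\mathbf k}$ on $S_1$ and numbers $L_{\mathbf k}\ge1$, depending only on $z$ and $\ell$, such that:

(a) $M_P(z)=\sum_{\mathbf k}\int M_P\,d\mu_{\mathbf k}$ for every $P\in\mathcal M(r)$.

(b) Every $y$ in the support of $\mu_{\mathbf k}$ satisfies $\|y\|\le\|z\|+1$. It is a finite sum of pairwise $\ell$-separated functions, each supported in a cube of side $L_{\mathbf k}\ell$.

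(c) $\sum_{\mathbf k}L_{\mathbf k}^{d/2}\|\mu_{\mathbf k}\|\le C(1+\|z\|)^d$.

*Proof.* Put $R=2^{d+1}+1$ and $L_0=\lceil4d(1+R)^{2d}(1+\|z\|)^2\rceil$.

*Corridors.* For each direction $i$, consider the slabs $\{j\ell\le x_i<(j+1)\ell\}$, $j\ge0$. Some residue class of $j$ modulo $L_0$ has a union $G_i$ with $\|z\mathbf 1_{G_i}\|^2\le\|z\|^2/L_0$. For $G=\bigcup_iG_i$, it follows that
$$(1+R)^d\|z\mathbf 1_G\|\le\tfrac12.\tag{A.5}$$
Number the slabs of $G_i$ by $n=1,2,\dots$ from left to right. For $k\ge1$, let $G_{i,k}$ be the union of those with $n\equiv2^{k-1}\pmod{2^k}$. For fixed $i$, these sets are disjoint. The set $G_{i,k}$ cuts the $i$th half-axis into intervals of length at most $2^kL_0\ell$, at mutual distance at least $\ell$. Choose $K$ such that $G_{i,K}\cap D=\emptyset$ for all $i$.

*An exact identity.* Define commuting operators by $(E_{i,k}F)(y)=F(y\mathbf 1_{G_{i,k}^c})$. Since $E_{i,K}=I$, telescoping gives
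$$I=\sum_{k=1}^KE_{i,k}\prod_{j<k}(I-E_{i,j}).$$
Multiply these identities over $i$. For $\mathbf k\in\{1,\dots,K\}^d$, put $J_{\mathbf k}=\sum_i(k_i-1)$ and
$$z_{\mathbf k}(t)=z\prod_{i=1}^d\Big(1-\mathbf 1_{G_{i,k_i}}-\sum_{j<k_i}t_{ij}\mathbf 1_{G_{i,j}}\Big),\qquad t\in\mathbb C^{J_{\mathbf k}}.$$
We obtain
$$M_P(z)=\sum_{\mathbf k}\ \sum_{t\in\{0,1\}^{J_{\mathbf k}}}(-1)^{\sum t_{ij}}M_P(z_{\mathbf k}(t)).\tag{A.6}$$

*Small weights.* Suppose all $|t_{ij}|\le R$. Outside $G$, the function $z_{\mathbf k}(t)$ equals $z$. On $G$, it has norm at most $1/2$ by (A.5). Hence it lies in $S_1$ and has norm at most $\|z\|+1$. It also vanishes on every $G_{i,k_i}$, so it has the form required in (b) with $L_{\mathbf k}=2^{J_{\mathbf k}+1}L_0$.

Let $\mu_{\mathbf k}$ be the image of $\sigma_R^{\otimes J_{\mathbf k}}$ under $z_{\mathbf k}$, which is a unit point mass when $J_{\mathbf k}=0$. Applying (A.3) to each variable in (A.6) proves (a). Finally, $\|\mu_{\mathbf k}\|\le2^{-(d+1)J_{\mathbf k}}$, so
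$$\sum_{\mathbf k}L_{\mathbf k}^{d/2}\|\mu_{\mathbf k}\|\le(2L_0)^{d/2}\sum_{\mathbf k}2^{-J_{\mathbf k}}\le2^d(2L_0)^{d/2}.$$
This proves (c). ∎

*Proof of Theorem 2.5.* Let $F=M_P-M_Q$. If $y\in S_1$ is supported in a cube of side $L\ell$, then
$$|F(y)|\le4\eta L^{d/2}\|y\|^2.$$
For $\|y\|\ge1$ this follows from the hypothesis. For $\|y\|<1$, apply the Schwarz lemma to $s\mapsto F(sy/\|y\|)$, which vanishes to second order at zero.

Now let $y=\sum_by_b\in S_1$ be a sum of $\ell$-separated pieces of this kind. Apply Lemma A.2 to both laws, and compare the two products one factor at a time using (A.2). Since $\sum_b\|y_b\|^2=\|y\|^2$,
$$|F(y)|\le C\eta(1+\|y\|)^4+8\eta L^{d/2}\|y\|^2.$$
For $z\in S_{1/2}$, integrate this bound against the measures of Lemma A.3. The result is
$$|F(z)|\le C\eta\Big[(1+\|z\|)^4\sum_{\mathbf k}\|\mu_{\mathbf k}\|+(1+\|z\|)^{d+2}\Big].$$
The last step of the proof of Lemma A.3 also gives $\sum_{\mathbf k}\|\mu_{\mathbf k}\|\le2^d$. Hence $|F(z)|\le C\eta(1+\|z\|)^{d+3}$. ∎

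### A.3 Proof of Theorem 2.3

**Local estimates.** Let $\mathcal B$ consist of the cubes $h(j+[0,2]^d)$, where $h\in[r^{-1/d},1]$ is a power of $2$ and $j\in\{0,\dots,1/h-1\}^d$. Then $|\mathcal B|\le2r$. The intersection of $D$ with any cube of side $a\ge r^{-1/d}$ lies in a member of $\mathcal B$ of volume at most $(4a)^d$.

Jensen's inequality gives $\mathbb E\|u\mathbf 1_B\|^8\le(r|B|)^4$, where $|B|$ is the volume. For $B\in\mathcal B$ and $s\in\mathbb N$, apply Lemma A.1 to the data restricted to $B$, with $\tau=r|B|$ and confidence parameter $s+\log(4r)$. Call the result $\widehat M_{B,s}$. By a union bound, with probability at least $1-e^{-t}$,
$$\|\widehat M_{B,s}-M_P\|_B\le\delta_{B,s}:=C_0\sqrt{\frac{r|B|+\log(4r)+s}N}\qquad\text{for all }B\in\mathcal B,\ s\ge t.\tag{A.7}$$

**The criterion.** For $Q\in\mathcal M(r)$, let $T(Q)$ be the least $t'\in\mathbb N$ such that
$$\|\widehat M_{B,s}-M_Q\|_B\le2\delta_{B,s}\qquad\text{for all }B\in\mathcal B,\ s\ge t',$$
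with $T(Q)=\infty$ if there is none. This is measurable, because the suprema over $z$ can be taken over countable dense sets. Put
$$\rho(Q)=\min_m\Big\{\nu_Q(m)+\sqrt{(m^d+\log r)/N}\Big\},\qquad\operatorname{crit}(Q)=\rho(Q)+\sqrt{T(Q)/N}.$$

Suppose $Q$ and $Q'$ have finite criteria. Let $m$ be the larger of their minimizing scales, and let $s=T(Q)\vee T(Q')$. On a cube $B$ of side $Lmr^{-1/d}$ with $L\ge1$, the triangle inequality gives
$$\|M_Q-M_{Q'}\|_B\le C\sqrt{(L^dm^d+\log r+s)/N}.$$
The dependence coefficients are nonincreasing, so Theorem 2.5 yields
$$\operatorname{dist}(Q,Q')\le C\big(\operatorname{crit}(Q)+\operatorname{crit}(Q')\big).\tag{A.8}$$

**The estimator.** The $2$-Wasserstein space over $L^2(D)$ is separable. We can therefore fix a sequence $Q_1,Q_2,\dots$ in $\mathcal M(r)$ such that the pairs $(Q_i,\rho(Q_i))$ are dense among all pairs $(Q,\rho(Q))$. Let $\widehat P$ be the first $Q_i$ with $\operatorname{crit}(Q_i)\le2\inf_j\operatorname{crit}(Q_j)$.

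Coupling and Cauchy–Schwarz give
$$|M_Q(z)-M_P(z)|\le\|z\|\,W_2(P,Q)\big(M_P(2\operatorname{Re}z)^{1/2}+M_Q(2\operatorname{Re}z)^{1/2}\big).\tag{A.9}$$
Hence some $Q_i$ satisfies $\|M_{Q_i}-M_P\|_D\le C_0/\sqrt N$ and $\rho(Q_i)\le2\rho(P)$. On the event (A.7), both $T(P)$ and $T(Q_i)$ are at most $t$. So $\operatorname{crit}(\widehat P)$ and $\operatorname{crit}(P)$ are both at most $4\rho(P)+2\sqrt{t/N}$, and (A.8) finishes the proof. ∎

### A.4 Proof of Proposition 2.4

Write $F=M_P-M_Q$.

(a) By (A.1), $|\log M_P(sv)-\log M_Q(sv)|\le C\epsilon$ for complex $|s|\le1/2$. Apply Cauchy's estimate.

(b) Let $f$ be the difference of the two densities, and put $a=1+\|A\|$. For $\zeta=b+is$ with $b,s\in\mathbb R^k$ and $|b|\le1/(2a)$,
$$\int e^{\zeta\cdot y}f(y)\,dy=F(A^*\zeta)\,e^{\zeta\cdot\zeta/2}.$$
The right side has modulus at most $C\epsilon\,a^{d+3}(2+|s|)^{d+3}e^{-|s|^2/2}$. Fourier inversion, with $b$ of length $1/(2a)$ in the direction of $y$, gives
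$$|f(y)|\le C_k\,\epsilon\,a^{d+3}e^{-|y|/(2a)}.\tag{A.10}$$
Integrate over $y$.

(c) For $0<h\le1$, take $A=\langle v,\cdot\rangle/h$ in (A.10). Then
$$W_1(\langle v,u\rangle,\langle v,u'\rangle)\le2h+h\int|y||f(y)|\,dy\le2h+C\epsilon h^{-d-4}.$$
Optimize over $h$, recalling that $\epsilon\le4$.

(d) For complex $w$ with $\|w\|\le1/2$, the Fourier representation of the Gaussian likelihood gives
$$G_P(w):=\mathbb E\,e^{\langle w,u\rangle-|y-Au|^2/2}=\mathbb E_\xi\big[e^{-i\xi\cdot y}M_P(w+iA^*\xi)\big].$$
Thus $|G_P|,|G_Q|\le2$ and $|G_P-G_Q|\le C(1+\|A\|_{\rm HS})^{d+3}\epsilon$.

Put $K=e^{(|y|^2+\|A\|_{\rm HS}^2)/2}$. Jensen's inequality gives $G_P(0),G_Q(0)\ge1/K$. The posterior moment generating functionals $G(w)/G(0)$ are therefore bounded by $2K$, and they differ by at most $CK^2(1+\|A\|_{\rm HS})^{d+3}\epsilon$. Cauchy's estimate transfers both bounds to first and second moments, uniformly over unit directions. Passing to covariances costs one more factor $CK$. ∎

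## B Proofs of results in Section 3

Put $\Omega(z)=(1+\|z\|)^2e^{\|\operatorname{Re}z\|^2}$.

**Lemma B.1.** Let $P,Q\in\mathcal G(p,\Delta)$ and $F=M_P-M_Q$. Suppose that $|F(y)|\le\eta\sqrt n\,\Omega(y)$ for every $n$ and every $y$ supported on $n$ cells. Then $|F(z)|\le C\eta e^{C\|z\|}$ on $S_{1/2}$.

*Proof.* The union of the two graphs is a dependency graph for both laws, with degree at most $b=2\Delta$. We work in this graph. For a set of cells $\Gamma$, let $\Gamma^+$ consist of $\Gamma$ and its neighbors.

Fix $z\in S_{1/2}$, and put
$$z_j=z\mathbf 1_{I_j},\qquad a_j=\|z_j\|,\qquad f_j=e^{\langle z_j,u\rangle},\qquad g_j=f_j-1.$$
Write $z_S$ for sums, and $f_S,g_S$ for products, over $j\in S$. Set $K_0=2^{b+1}$ and $\theta=(192\,ebK_0)^{-1}$. A cell is *heavy* if $a_j>\theta$, and *light* otherwise. The set $H$ of heavy cells has at most $\|z\|^2/\theta^2$ elements.

*Step 1: local weights.* Let $S$ and $\Gamma$ be disjoint, with $\Gamma$ light. Then $\mathbb E f_Sg_\Gamma$ is an iterated difference of $M(z_S+\sum_{j\in\Gamma}t_jz_j)$ over $t\in\{0,1\}^\Gamma$. It vanishes if some $a_j=0$ with $j\in\Gamma$. Otherwise, apply (A.3) with radii $1/a_j$.

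On that polydisc, the argument has norm at most $\|z_S\|+\sqrt{|\Gamma|}$, and its real part has squared norm at most $1/4+|\Gamma|$. Each difference contributes a factor of at most $2a_j$. Therefore, under either law,
$$|\mathbb E f_Sg_\Gamma|\le2\prod_{j\in\Gamma}32a_j,\qquad|(\mathbb E_P-\mathbb E_Q)f_Sg_\Gamma|\le2\eta\sqrt{1+|S|}\,(1+\|z_S\|)^2\prod_{j\in\Gamma}32a_j.\tag{B.1}$$

A *polymer* is a nonempty connected set $\gamma$ of light cells, and its weight is $\omega_P(\gamma)=\mathbb E_Pg_\gamma$. Put $\bar\omega(\gamma)=\prod_{j\in\gamma}64a_j$ if $|\gamma|\ge2$, and $\bar\omega(\{j\})=(64a_j)^2$. By (B.1), and by centering and the Schwarz lemma for singletons,
$$|\omega_P|,|\omega_Q|\le\bar\omega,\qquad|\omega_P-\omega_Q|\le\eta\bar\omega.$$
At most $(eb)^q$ connected sets of size $q$ contain a given cell. Moreover, $\bar\omega(\gamma)\le(64\theta)^{|\gamma|}\max_{j\in\gamma}(a_j/\theta)^2$. Summing geometric series gives
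$$\sum_{\gamma\ni j}\bar\omega(\gamma)K_0^{|\gamma|}\le\frac12,\qquad\sum_\gamma\bar\omega(\gamma)K_0^{|\gamma|}\le C\|z\|^2.\tag{B.2}$$

*Step 2: sets of light cells.* Let $S$ be light, and let $\omega$ be any weights with $|\omega|\le\bar\omega$. Define $Z_S(\omega)$ as the sum of $\prod\omega(\gamma)$ over all families of disjoint, nonadjacent polymers in $S$. Expanding $f_S=\prod_{j\in S}(1+g_j)$ and using independence shows that $M_P(z_S)=Z_S(\omega_P)$. For $j\in S$,
$$Z_S=Z_{S\setminus\{j\}}+\sum_{j\in\gamma\subset S}\omega(\gamma)Z_{S\setminus\gamma^+}.$$

We claim that $0<|Z_{S\setminus\{j\}}|\le2|Z_S|$, and argue by induction on $|S|$. Since $|\gamma^+|\le(b+1)|\gamma|$, the induction hypothesis gives $|Z_{S\setminus\gamma^+}|\le K_0^{|\gamma|}|Z_{S\setminus\{j\}}|$. By (B.2), the sum above has modulus at most $|Z_{S\setminus\{j\}}|/2$. This proves the claim.

Along the segment from $\omega_Q$ to $\omega_P$, the derivative of $\log Z_S$ is
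$$\sum_{\gamma\subset S}(\omega_P-\omega_Q)(\gamma)\,\frac{Z_{S\setminus\gamma^+}}{Z_S}.$$
By the claim and (B.2), its modulus is at most $C\eta\|z\|^2$. Now use $|e^x-e^y|\le|x-y|\max(|e^x|,|e^y|)$ and (A.2) to obtain
$$|F(z_S)|\le C\eta\|z\|^2\qquad\text{for every light set }S.\tag{B.3}$$
This proves the lemma if $H=\emptyset$, so assume $H\ne\emptyset$.

*Step 3: a shell of small weight.* Let $K=\lceil\|z\|\rceil$. For $k=2,\dots,K+1$, consider the shell of cells at graph distance exactly $k$ from $H$. A polymer $\gamma$ meets at most $|\gamma|$ shells. By (B.2), one of the shells, say $V$ at distance $k$, satisfies
$$\sum_{\gamma\cap V\ne\emptyset}\bar\omega(\gamma)\le C\|z\|^2/K\le C\|z\|.\tag{B.4}$$
Let $\mathrm{In}$ and $\mathrm{Out}$ be the sets of cells at distance less than $k$ and greater than $k$ from $H$, respectively. Then $|\mathrm{In}|\le|H|(b+1)^K\le Ce^{C\|z\|}$.

Expand the product of $1+g_j$ over all light cells as a sum over subsets $U$. Let $\Gamma$ be the union of the connected components of $U$ that meet $V$. Given $\Gamma$, the rest of $U$ is an arbitrary set of light cells outside $V\cup\Gamma^+$. Summing over that rest gives, for either law,
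$$M(z)=\sum_\Gamma\mathbb E\big[g_\Gamma\,f_{H\cup(\mathrm{In}\setminus\Gamma^+)}\,f_{\mathrm{Out}\setminus\Gamma^+}\big].$$
Here $\Gamma$ ranges over light sets all of whose components meet $V$.

Let $\Gamma_1$ be the union of the singleton components of $\Gamma$, and let $\Gamma_2=\Gamma\setminus\Gamma_1$. The cells of $\Gamma_1$ lie in $V$, so they are not adjacent to $H$. They are therefore not adjacent to any other cell appearing in the term. Likewise, $\mathrm{Out}\setminus\Gamma^+$ has no edge to $\mathrm{In}\cup\Gamma$. The term thus factors as
$$\prod_{j\in\Gamma_1}\omega(\{j\})\cdot\mathbb E\big[f_{H\cup(\mathrm{In}\setminus\Gamma^+)}\,g_{\Gamma_2}\big]\cdot M(z_{\mathrm{Out}\setminus\Gamma^+}).$$

Compare $P$ and $Q$ one factor at a time, using Step 1 and (B.3). The difference of the two terms is at most
$$C\eta\Big(|\Gamma_1|+\sqrt{1+|\mathrm{In}|}\,(1+\|z\|)^2\Big)\prod_\gamma\bar\omega(\gamma)\le C\eta e^{C\|z\|}\prod_\gamma2\bar\omega(\gamma),$$
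where the products run over the components of $\Gamma$. The sum of the last product over all $\Gamma$ is at most $\exp\big(2\sum_{\gamma\cap V\ne\emptyset}\bar\omega(\gamma)\big)$. The bound (B.4) completes the proof. ∎

*Proof of Theorem 3.2.* For each nonempty set $A$ of cells and each $s\in\mathbb N$, apply Lemma A.1 to the data restricted to $A$. Use $\tau=|A|$ and confidence parameter $s+|A|\log(3p)$. Since $\sum_{n\ge1}\binom pn(3p)^{-n}\le1/2$, with probability at least $1-e^{-t}$,
$$|\widehat M_{A,s}(z)-M_P(z)|\le C_0\,\Omega(z)\sqrt{\frac{|A|\log(3p)+s}N}\tag{B.5}$$
for all $A$, all $s\ge t$ and all $z$ supported on $A$.

Define $T(Q)$ as in Section A.3, now using (B.5) with $2C_0$ in place of $C_0$. Let $\widehat P$ be the first minimizer of $T$ in a $W_2$-dense sequence in $\mathcal G(p,\Delta)$. By (A.9), $T(\widehat P)\le t$ on the event (B.5). Lemma B.1 then applies to $P$ and $\widehat P$ with $\eta=C\sqrt{(\log p+t)/N}$, which proves the first assertion.

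For the second, repeat the proof of Proposition 2.4(b) with $k=1$ and $\|A\|\le1$. The polynomial weight is replaced by $e^{C|s|}$, which is still integrable against $e^{-s^2/2}$. ∎
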